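\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Attractors of the quintic wave equation with\\ degenerate nonlocal weak damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
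\maketitle

\begin{abstract}
We study the quintic wave equation in a smooth bounded 3D domain with damping $\J(\|\partial_tu\|^2)\partial_tu$, where $\J(0)$ may vanish. A compact global attractor always exists. For a generic force it lies in $H^2\times H^1$ and has finite Hausdorff dimension. However, there are a smooth nonlinearity and a smooth force for which its fractal dimension is infinite whenever $\J(0)=0$. This gives a negative answer to a question of Zhou, Li, Zhu and Mei.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a smooth bounded domain, let $A=-\Delta$ with the Dirichlet condition, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The subject of this paper is the long-time behaviour of
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u+Au+\J(\|\partial_tu\|^2)\partial_tu+g(u)=h(x),\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}\in\E:=H_0^1(\Omega)\times L^2(\Omega).
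\end{cases}
\end{equation}
The damping is called \emph{degenerate} if $\J(0)=0$. The standard example is the averaged damping $\|\partial_tu\|^{r}\partial_tu$ of Aloui, Ben Hassen and Haraux \cite{abh}. For this damping, global attractors were constructed in \cite{zzt} when $g$ is at most cubic and in \cite{yzt} when $g$ is sub-quintic.

Quintic growth is energy-critical. Here one works with Shatah--Struwe (S--S) solutions, whose theory in bounded domains rests on \cite{blp,bss}. Kalantarov, Savostianov and Zelik \cite{ksz} obtained a smooth global attractor for constant $\J$; see also \cite{ytz}. Zhou, Li, Zhu and Mei \cite{zlzm} treated \eqref{eq} under the following hypotheses.

\begin{assumption}\label{ass}
\textbf{(J)} $\J\in C^1[0,\infty)$ is strictly increasing. Either $\J(0)>0$, or there is $p>0$ such that $\J(s)\ge s^p$ for all $s\ge0$.

\textbf{(GH)} $h\in L^2(\Omega)$, $g\in C^2(\R)$ and $g(0)=0$. With $G(s)=\int_0^sg$, some $q\in[3,5]$ and positive constants $C_g,\kappa_i$,
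\begin{gather*}
|g''(s)|\le C_g(1+|s|^{q-2}),\qquad g'(s)\ge-\kappa_1+\kappa_2|s|^{q-1},\\
g(s)s-4G(s)\ge-\kappa_3,\qquad G(s)\ge\kappa_4|s|^{q+1}-\kappa_5 .
\end{gather*}
\end{assumption}

Their main result \cite[Theorem 5.9]{zlzm} requires $\J(0)>0$. It gives a global attractor which is compact and of finite fractal dimension in $\E^1=(H^2\cap H^1_0)\times H^1_0$. In \cite[Remark 6.5]{zlzm} they ask for such an attractor when the damping is degenerate. Two separate difficulties are involved.

\begin{enumerate}
\item \emph{Asymptotic compactness.} The sub-quintic theory bounds the Strichartz norm by the energy, a tool that is missing for $q=5$ in a general domain. The substitute used in \cite{ksz,zlzm} is backward regularity of complete trajectories, and its proof needs a positive lower bound on the damping. Recent work on related degenerate models assumes sub-quintic growth \cite{lln} or a smoothing Kelvin--Voigt damping \cite{scn}.

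\item \emph{Smoothness and dimension.} If $\J(0)=0$, the linearization at every equilibrium is undamped, so high frequencies do not contract uniformly. In their degenerate cases, \cite{lln,scn} give entropy bounds but not finite dimension. Tang, Yan, Xu and Zhong \cite{tyxz} do obtain finite fractal dimension for the coefficient $\|\nabla u\|^r+\|\partial_tu\|^r$, $1<r<2$, which vanishes at a single stable point. For degenerate parabolic equations, both finite and infinite dimension occur \cite{ez}.
\end{enumerate}

We prove the following.
\begin{enumerate}[I.]
\item Assumption \ref{ass} alone gives a compact global attractor $\A\subset\E$ (Theorem \ref{thA}).
\item If $\J(0)=0$ and $h$ belongs to an open dense subset of $L^2(\Omega)$, then $\A\subset\E^1$, and the Hausdorff dimension of $\A$ is the largest Morse index of an equilibrium (Theorem \ref{thB}).
\item In the unit ball there is one pair of $C^\infty$ functions $g,h$ satisfying (GH) such that $\A$ has infinite fractal dimension in $\E$ for \emph{every} degenerate $\J$ satisfying (J) (Theorem \ref{thC}).
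\end{enumerate}
So the condition $\J(0)>0$ can be removed from the existence part of the theorem of \cite{zlzm}, and it is exactly the condition under which the fractal dimension is always finite. We do not decide whether $\A$ is always bounded in $\E^1$.

Section 2 collects the tools that we quote. Sections 3, 4 and 5 prove I, II and III, respectively. Section 6 contains consequences and the remaining questions.

\section{Preliminaries}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$, and put $\HH^s=D(A^{s/2})$, $\E^s=\HH^{s+1}\times\HH^s$ and $\xi_u=(u,\partial_tu)$. For a compact set $K\subset\E$, let $N(K,\epsilon)$ be the least number of sets of diameter at most $2\epsilon$ that cover $K$. The fractal dimension is
\[
\dim_{\mathscr F}^{\E}K=\limsup_{\epsilon\to0}\frac{\ln N(K,\epsilon)}{\ln(1/\epsilon)} .
\]

\subsection{Strichartz estimates}
\begin{lemma}[\cite{bss}; see also \cite{ksz}]\label{str}
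Let $\xi_v\in L^\infty(0,T;\E)$ and $\partial_t^2v+Av=F\in L^1(0,T;L^2)$. Then $\xi_v\in C([0,T];\E)$, the linear energy identity holds, and
\[
\|\xi_v\|_{C([0,T];\E)}+\|v\|_{L^4(0,T;L^{12})}\le C_T\big(\|\xi_v(0)\|_\E+\|F\|_{L^1(0,T;L^2)}\big).
\]
\end{lemma}

\subsection{Oscillatory integrals}
\begin{lemma}[{stationary phase, \cite[Theorem 7.7.5]{hor}}]\label{sp}
Let $D=\{z\in\R^3:|z|<8\}$. Suppose $V$ is real and $V+|z|^2$ is sufficiently close to a constant in $C^{10}(\overline D)$. Then $V$ has a unique critical point $z_*$, which is its maximum point. For $\varphi\in C_c^6(D)$ and $k\ge1$, uniformly in such $V$,
\[
\int e^{\ii kV}\varphi\,dz=\Big(\frac{2\pi}{k}\Big)^{3/2}\frac{e^{\ii kV(z_*)-3\pi\ii/4}}{|\det D^2V(z_*)|^{1/2}}\,\varphi(z_*)+O\big(k^{-5/2}\|\varphi\|_{C^6}\big).
\]
\end{lemma}

\begin{lemma}[{van der Corput, \cite[Ch.~VIII, \S1.2]{stein}}]\label{vdc}
Let $\vartheta$ be real and $C^2$ on an interval $I$. If $\vartheta'$ is monotone and $|\vartheta'|\ge\rho$, or if $|\vartheta''|\ge\rho^2$, then with an absolute constant $C$,
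\[
\Big|\int_Ie^{\ii\vartheta}\varphi\Big|\le\frac C\rho\Big(\sup_I|\varphi|+\int_I|\varphi'|\Big).
\]
\end{lemma}

\section{Strong attractors}
\subsection{Well-posedness}
An S--S solution on $[0,T]$ is a distributional solution with $\xi_u\in L^\infty(0,T;\E)$ and $u\in L^4(0,T;L^{12})$. Then $g(u)\in L^1(0,T;L^2)$, so $\xi_u$ is continuous by Lemma \ref{str}. The energy is
\[
E(\xi_u)=\tfrac12\|\xi_u\|_\E^2+\langle G(u),1\rangle-\langle h,u\rangle .
\]

\begin{theorem}[{\cite[Theorem 3.2]{zlzm}}]\label{wp}
Under Assumption \ref{ass}, each initial value in $\E$ gives a unique global S--S solution $\xi_u(t)=S(t)\xi_u(0)$ of \eqref{eq}, and
\begin{equation}\label{en}
E(\xi_u(t))+\int_0^t\J(\|\partial_tu\|^2)\|\partial_tu\|^2\,ds=E(\xi_u(0)).
\end{equation}
\end{theorem}

The functional $E$ is Lipschitz on bounded sets and has bounded sublevel sets. Hence orbits of bounded sets are bounded. Since $G$ is bounded below, Fatou's lemma shows that $\langle G(u),1\rangle$ and $E$ are weakly lower semicontinuous. It follows that
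\begin{equation}\label{ws}
\xi_n\rightharpoonup\xi\ \text{ and }\ E(\xi_n)\to E(\xi)\quad\Longrightarrow\quad\xi_n\to\xi\ \text{ in }\E .
\end{equation}

Let $\N$ be the set of equilibria $(\phi,0)$, where $A\phi+g(\phi)=h$. Testing with $\phi$ and $A\phi$ gives
\begin{equation}\label{ell}
\|\phi\|_{\HH^2}\le C(1+\|h\|).
\end{equation}
The second test is justified by Galerkin approximation of the uniquely solvable monotone problem $Av+g(v)+\kappa_1v=h+\kappa_1\phi$. Thus $\N$ is compact in $\E$.

The next lemma is known for linear damping \cite{ksz,ytz}.

\begin{lemma}\label{stab}
Let $K\subset\E$ be compact and $T>0$. There are $\delta,C>0$ such that any solutions $u,v$ starting within distance $\delta$ of $K$ satisfy $\|u\|_{L^4(0,T;L^{12})}\le C$ and
\begin{equation}\label{lip}
\|\xi_u-\xi_v\|_{C([0,T];\E)}+\|u-v\|_{L^4(0,T;L^{12})}\le C\|\xi_u(0)-\xi_v(0)\|_\E .
\end{equation}
In particular, $S(t)$ is continuous on $\E$.
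\end{lemma}
\begin{proof}
The damping is Lipschitz on bounded subsets of $L^2$, and
\[
\|g(u)-g(v)\|\le C\big(1+\|u\|_{L^{12}}^4+\|v\|_{L^{12}}^4\big)\|u-v\|_{\HH^1}.
\]
Gronwall's inequality and Lemma \ref{str} therefore give \eqref{lip} on any $[0,T']\subset[0,T]$. The constant depends only on $T$ and on bounds for the energies and the $L^4(0,T';L^{12})$ norms of $u$ and $v$.

Fix $u$. If $\xi_v(0)$ is close enough to $\xi_u(0)$, the bound $\|u-v\|_{L^4(0,T';L^{12})}\le1$ thus implies the same bound with $1/2$. By continuity in $T'$ it holds for $T'=T$. So the Strichartz norm is a locally bounded function of the initial value, and a finite covering of $K$ finishes the proof.
\end{proof}

\subsection{Asymptotic compactness}
We first show that a solution which loses little energy is close to $\N$ in the \emph{strong} topology.

\begin{lemma}\label{near}
If $\xi_n$ is bounded in $\E$ and $E(\xi_n)-E(S(1)\xi_n)\to0$, then $\dist_\E(\xi_n,\N)\to0$.
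\end{lemma}
\begin{proof}
Let $u_n$ be the corresponding solutions. For every $\delta>0$ we have $s\le\delta+\J(s)s/\J(\delta)$, so \eqref{en} gives $\partial_tu_n\to0$ in $L^2(0,1;L^2)$. It suffices to consider a subsequence with $u_n(0)\rightharpoonup\phi$ in $\HH^1$. Then $w_n=u_n-\phi\to0$ in $C([0,1];L^2)$, and $g(u_n)\rightharpoonup g(\phi)$ in $L^{6/5}((0,1)\times\Omega)$. Hence $(\phi,0)\in\N$.

Test the equation for $w_n$ with $t(1-t)w_n$. As $g'\ge-\kappa_1$,
\[
\int_0^1t(1-t)\|\nabla w_n\|^2dt\le C\int_0^1\big(\|w_n\|^2+\|\partial_tu_n\|^2\big)dt\to0 .
\]
Thus $\xi_{u_n}(s_n)\to(\phi,0)$ in $\E$ for some $s_n\in[0,1]$. The energy loss on $[0,1]$ tends to zero, so $E(\xi_n)\to E(\phi,0)$. Fatou's lemma now yields $\limsup\|\xi_n\|_\E\le\|\phi\|_{\HH^1}$. Together with $u_n(0)\rightharpoonup\phi$, this gives $\xi_n\to(\phi,0)$.
\end{proof}

The next proof is a variant of Ball's energy method \cite{ball} and, like \cite{ksz}, starts from $t=-\infty$. The energy defect does not have to decay: it vanishes at $-\infty$ and cannot increase.

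\begin{lemma}\label{ac}
If $\xi_n$ is bounded in $\E$ and $t_n\to\infty$, then $S(t_n)\xi_n$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Put $\xi_{u_n}(t)=S(t+t_n)\xi_n$ and $\gamma_n=\J(\|\partial_tu_n\|^2)$. The functions $\xi_{u_n}$ are uniformly bounded in $\E$ and uniformly Lipschitz in $\E^{-1}$. After passing to a subsequence:
\begin{itemize}
\item $\xi_{u_n}\to\xi_u$ in $C_{loc}(\R;\E^{-1})$, and $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in $\E$ for each $t$;
\item $\gamma_n\to\gamma$ weakly-$*$ in $L^\infty$ on bounded intervals;
\item $E(\xi_{u_n}(-k))\to E_k$ for every integer $k\ge0$.
\end{itemize}
The limit solves $\partial_t^2u+Au+\gamma(t)\partial_tu+g(u)=h$. Define the defect $D_k=E_k-E(\xi_u(-k))\ge0$.

The sequence $E_k$ is monotone and bounded, so $E_k-E_{k-1}\to0$. By Lemma \ref{near},
\[
d_k:=\limsup_{n\to\infty}\dist_\E(\xi_{u_n}(-k),\N)\to0\qquad(k\to\infty).
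\]
Since $\N$ is compact, for each $k$ a subsequence of $\xi_{u_n}(-k)$ stays within $d_k+o(1)$ of one point of $\N$. Its weak limit is within $d_k$ of that point. Hence $D_k\le Cd_k\to0$.

For all $k$ beyond some $k_0$, Lemma \ref{stab} with $K=\N$ bounds $u_n$ in $L^4(-k,-k+1;L^{12})$ for large $n$. So $u$ belongs to this space, and Lemma \ref{str} gives the energy identity for $u$ on $[-k,-k+1]$. Moreover,
\[
\|\partial_tu_n\|^2\ge2\langle\partial_tu_n,\partial_tu\rangle-\|\partial_tu\|^2,
\]
and the right side converges pointwise and boundedly to $\|\partial_tu\|^2$. Therefore
\[
E_k-E_{k-1}=\lim_n\int_{-k}^{-k+1}\gamma_n\|\partial_tu_n\|^2\ge\int_{-k}^{-k+1}\gamma\|\partial_tu\|^2=E(\xi_u(-k))-E(\xi_u(-k+1)).
\]
This says that $D_{k-1}\le D_k$ for $k>k_0$, so $D_{k_0}=0$. By \eqref{ws}, $\xi_{u_n}(-k_0)$ converges strongly. Now apply the continuous map $S(k_0)$.
\end{proof}

\begin{theorem}\label{thA}
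Under Assumption \ref{ass}, $(S(t),\E)$ has a global attractor $\A$, that is, a compact strictly invariant set attracting all bounded sets in the norm of $\E$. It is the union of all bounded complete trajectories, and each of them approaches $\N$ as $t\to\pm\infty$.
\end{theorem}
\begin{proof}
By Lemmas \ref{stab} and \ref{ac}, the $\omega$-limit set of a bounded set $B$ is compact, strictly invariant and attracts $B$ (see \cite[Ch.~I]{temam}). In particular it consists of bounded complete trajectories.

Along any bounded complete trajectory $E$ has limits at $\pm\infty$, so the trajectory approaches $\N$ by Lemma \ref{near}. It therefore lies in the bounded set $B_*=\{E\le\max_\N E\}$, and hence in $\omega(B_*)$. Thus $\A=\omega(B_*)$ contains every $\omega(B)$ and has all the stated properties.
\end{proof}

\section{Smoothness and dimension for generic forces}
Let $\mathscr O$ be the set of $h\in L^2$ such that $L_\phi=A+g'(\phi)$ is injective at every equilibrium $\phi$. The map $u\mapsto Au+g(u)$ from $\HH^2$ to $L^2$ is $C^1$ and Fredholm of index zero, and it is proper by \eqref{ell}. By the Sard--Smale theorem \cite{smale}, its set of regular values $\mathscr O$ is open and dense. For $h\in\mathscr O$ the set $\N$ is finite. Let $\ind\phi$ be the number of negative eigenvalues of $L_\phi$, with multiplicity.

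For linear damping the description below is classical \cite{bv}; see also \cite{ikz}. When $\J(0)=0$, each equilibrium has an infinite-dimensional centre space, and we must exclude trajectories that leave it along that space.

\begin{theorem}\label{thB}
Let Assumption \ref{ass} hold, with $\J(0)=0$ and $h\in\mathscr O$. Then $\A$ is a countable union of compact subsets of $\E^1$. Its Hausdorff dimension, in $\E$ and in $\E^1$, equals $\max_{(\phi,0)\in\N}\ind\phi$.
\end{theorem}
\begin{proof}
\textbf{Step 1. Backward convergence is exponential.} Since $\N$ is finite, a trajectory $\xi_u$ in $\A$ tends to a single point $(\phi,0)$ as $t\to-\infty$. Let $w=u-\phi$, let $w_-$ be its projection to the negative spectral subspace of $L_\phi$, and put $r=\|w_-\|^2$. The inequality $E(\xi_u)\le E(\phi,0)$ and Taylor's formula give
\[
\|\partial_tw\|^2+\langle L_\phi w,w\rangle\le C\|w\|_{\HH^1}^3 .
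\]
As $L_\phi$ has no kernel, $\|\xi_w\|_\E^2\le Cr$ near $t=-\infty$. If $\ind\phi=0$, this forces $w\equiv0$. Otherwise let $-b^2$, $b>0$, be the negative eigenvalue closest to zero. We have $\partial_t^2w+L_\phi w=\mathcal R(\xi_w)$, where
\[
\mathcal R(w,v)=-\J(\|v\|^2)v-\big[g(\phi+w)-g(\phi)-g'(\phi)w\big].
\]
Here $\|\mathcal R(\xi)\|_{\HH^{-1}}=o(\|\xi\|_\E)$. So on some half-line $t\le T$,
\[
r''\ge-2\langle L_\phi w_-,w_-\rangle+2\langle\mathcal R(\xi_w),w_-\rangle\ge b^2r .
\]
Since $r(-\infty)=0$, the maximum principle gives $r(t)\le r(T)e^{b(t-T)}$. Thus $\|\xi_w(t)\|_\E\le Ce^{bt/2}$ for $t\le T$.

\textbf{Step 2. An unstable disc in $\E^1$.} Let $U(t)$ be the group generated by $\partial_t^2w+L_\phi w=0$, and let $P$ be the spectral projection to its unstable space. This space lies in $\E^1$ and has dimension $\ind\phi$. In both $\E$ and $\E^1$,
\[
\|U(t)P\|\le Ce^{bt}\quad(t\le0),\qquad\|U(t)(1-P)\|\le C\quad(t\ge0).
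\]
Consider, for $t\le0$ and $\zeta=P\zeta$, the Lyapunov--Perron equation
\begin{equation}\label{lp}
\xi(t)=U(t)\zeta-\int_t^0U(t-s)P(0,\mathcal R(\xi))\,ds+\int_{-\infty}^tU(t-s)(1-P)(0,\mathcal R(\xi))\,ds .
\end{equation}
Since $g\in C^2$ and $\J(0)=0$, the Lipschitz constant of $\mathcal R:\E^1\to\HH^1$ on a ball about $0$ tends to zero with the radius. For $\zeta$ in a small closed ball, \eqref{lp} is therefore solved by contraction in the norm $\sup_{t\le0}e^{-bt/2}\|\xi(t)\|_{\E^1}$. The solution $\xi^\zeta$ is Lipschitz in $\zeta$, and $P\xi^\zeta(0)=\zeta$. The points $(\phi,0)+\xi^\zeta(0)$ form a compact Lipschitz disc $\mathscr D_\phi\subset\A\cap\E^1$ of dimension $\ind\phi$. For index zero, put $\mathscr D_\phi=\{(\phi,0)\}$.

\textbf{Step 3. Every trajectory meets a disc.} Let $\phi+w$ and $\phi+\tilde w$ be solutions with $\|\xi_w(t)\|_\E,\|\xi_{\tilde w}(t)\|_\E\le\delta$, where $\delta$ is small. By \eqref{lip}, $w$ and $\tilde w$ are $O(\delta)$ in $L^4(t,t+1;L^{12})$. The bound on $g''$, H\"older's inequality and \eqref{lip} give
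\[
\|\mathcal R(\xi_w)-\mathcal R(\xi_{\tilde w})\|_{L^1(t,t+1;L^2)}\le C\delta\|\xi_w(t)-\xi_{\tilde w}(t)\|_\E .
\]
Hence an S--S solution with $\sup_{t\le0}e^{-bt/2}\|\xi_w(t)\|_\E$ small satisfies \eqref{lp} with $\zeta=P\xi_w(0)$, and two such solutions with the same $\zeta$ coincide. By Step 1 this applies, after a time shift, to every trajectory in $\A$. Consequently
\begin{equation}\label{union}
\A=\bigcup_{(\phi,0)\in\N}\ \bigcup_{k\in\mathbb N}S(k)\mathscr D_\phi .
\end{equation}

\textbf{Step 4. Propagation.} The nonlinearity in the equation for $u-\phi$ is Lipschitz on bounded subsets of $\E^1$, and $\|g(u)\|_{\HH^1}\le C(1+\|u\|_{L^{12}}^4)\|u\|_{\HH^2}$. By Lemma \ref{stab} and Gronwall's inequality, the solutions starting on $\mathscr D_\phi$ are uniformly bounded in $\E^1$ on $[0,k]$. So $S(k):\mathscr D_\phi\to\E^1$ is Lipschitz. Hausdorff dimension does not increase under Lipschitz maps and is stable under countable unions, so \eqref{union} proves the theorem.
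\end{proof}

\section{Infinite-dimensional attractors}
\begin{theorem}\label{thC}
Let $\Omega$ be the unit ball and $q\in[3,5]$. Let $\Psi:(0,1)\to(0,\infty)$ satisfy $\epsilon^r\Psi(\epsilon)\to0$ as $\epsilon\to0$ for every $r>0$. There are $g\in C^\infty(\R)$ and $h\in C_c^\infty(\Omega)$ satisfying \textup{(GH)} with the following property. For every $\J$ satisfying \textup{(J)} with $\J(0)=0$, the global attractor of \eqref{eq} obeys
\[
\limsup_{\epsilon\to0}\frac{\ln N(\A,\epsilon)}{\Psi(\epsilon)}=\infty .
\]
In particular, the choice $\Psi(\epsilon)=\ln(1/\epsilon)$ gives $\dim_{\mathscr F}^\E\A=\infty$.
\end{theorem}

We start from an equilibrium whose linearization has a two-dimensional kernel, and add to $g$ a sequence of tiny blocks. Each block produces a motion along the kernel which is so slow that the damping is negligible. One coordinate serves as a clock, while the other makes $M$ independent binary choices. An oscillating term in $g$ records the $j$-th choice, by resonance, in the amplitude of the $j$-th of $M$ eigenmodes. This gives $2^M$ points of $\A$ whose mutual distances are only polynomially small in $M$.

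\subsection{The force and the recording modes}
Let $\mathcal L\subset L^2$ consist of the functions that are odd under $x\mapsto-x$ and even in $x_3$. Let $\mathsf j_l$ denote the spherical Bessel functions. The lowest eigenvalue $\lambda$ of $A$ on $\mathcal L$ is double. Its eigenspace is spanned by the components of
\[
\vv(x)=(v_1,v_2)=c_\vv\,\mathsf j_1(\sqrt\lambda|x|)\,(x_1,x_2)/|x|,
\]
which are orthogonal and have equal norms. Put $L=A-\lambda$, and let $Q$ be the orthogonal projection of $\mathcal L$ onto the complement of $v_1,v_2$. Then $L$ is positive definite on $Q\mathcal L$. Set $Y=\HH^{12}\cap Q\mathcal L$, and note that $Y\subset C^{10}(\overline\Omega)$.

Define
\[
\theta_0=(1,-1),\quad\theta_1=(1,0),\quad\theta_2=(0,1),\quad\theta_3=(1,1),\qquad X_*=(30,20).
\]
The numbers $c_i=\theta_i\cdot X_*$ are $10,30,20,50$. Fix $c_\vv$ so large that for each $i$ some positive multiple $p_i\in\Omega$ of $(\theta_i,0)$ satisfies $\vv(p_i)=\theta_i$. Choose $\phi\in C_c^\infty(\Omega)\cap\mathcal L$ such that
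\[
\phi(x)=1-|x-p_i|^2\ \text{ near each }p_i,\qquad|\phi|<1\ \text{ except at the eight points }\pm p_i .
\]
We take
\begin{equation}\label{gh}
h=L\phi,\qquad g(s)=-\lambda s+f(s),\qquad f=f_\infty+\sum_{n\ge n_0}f_n .
\end{equation}
Here $f_\infty$ is smooth and odd, vanishes on $[-2,2]$, and equals $|s|^{q-1}s$ for $|s|\ge3$. The blocks $f_n$ will be odd and supported in $1<|s|<2$, and their sum will be smooth. Then (GH) holds.

The block $f_n$ depends on a large integer $M=M_n$ through the parameters
\begin{equation}\label{par}
\Lambda=20(M+1),\quad\varepsilon=\Lambda^{-4},\quad\eta=\frac{\varepsilon\Lambda}{100},\quad a=M^{-n},\quad\nu=a^n,\quad\mu=\nu^n .
\end{equation}
We attach the index $n$ to them only when needed.

\emph{Convention.} Constants $C$, including exponents and those implicit in $O(\cdot)$, do not depend on $n$, $M$ or $\J$. We take $n_0\ge56$ large in terms of these constants. Then $M^Ca^{1/2}=o(\varepsilon/\Lambda)$ and $\nu^{1/4}a^{-C}=o(1)$, where $o(\cdot)$ refers to $M\to\infty$ with $n$ fixed. All assertions are made for $n\ge n_0$ and $M\ge M_*(n)$, with $M_*(n)$ sufficiently large.

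Let $\Omega_i$ be the ball of radius $8\sqrt a$ about $p_i$. We need eigenfunctions that feel a force applied in $\Omega_0$ and almost none applied in the other three balls.

\begin{lemma}\label{modes}
There are real $\psi_1,\dots,\psi_M\in Q\mathcal L$ with $\|\psi_j\|=1$ and $L\psi_j=\omega_j^2\psi_j$ such that
\begin{gather*}
M\le\omega_j\le10M,\qquad|\omega_j-\omega_l|\ge1\quad(j\ne l),\\
|\psi_j(p_0)|\ge M^{-1},\qquad\|\psi_j\|_{C^6(\Omega_0)}\le M^7,\qquad|\psi_j|\le\mu^2\ \text{ on }\Omega_1\cup\Omega_2\cup\Omega_3 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $K=4n^2+1$ and
\[
H(x)=\sum_{r\ge0}\frac{(-1)^rx_3^{2r}}{(2r)!}(\partial_1^2+\partial_2^2)^r\big[x_1x_2(x_1-x_2)\big]^K .
\]
This is a harmonic polynomial, homogeneous of odd degree $3K$ and even in $x_3$. It vanishes to order $K$ at $p_1,p_2,p_3$, and $H(p_0)\ne0$.

Let $\rho_r$ be the $r$-th positive zero of $\mathsf j_{3K}$, so that $\rho_r=\pi(r+3K/2)+o(1)$. Then $\mathsf j_{3K}(\rho_r|x|)H(x/|x|)\in Q\mathcal L$ is an eigenfunction of $A$ with eigenvalue $\rho_r^2$. By the asymptotics of Bessel functions, after normalization it equals
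\[
C_n|x|^{-1}\big(\sin(\rho_r|x|-3K\pi/2)+o(1)\big)H(x/|x|),\qquad r\to\infty,
\]
away from the origin, where $C_n>0$. There its derivatives of order at most $6$ are bounded by $C_n'\rho_r^6$.

Since $0<|p_0|<1$, the sine at $p_0$ is bounded away from zero for at least one of any two consecutive large $r$. Pick $M$ such indices in $[M,3M)$. On $\Omega_1\cup\Omega_2\cup\Omega_3$ the eigenfunctions are bounded by $C_n''a^{K/2}=C_n''a^{1/2}\mu^2$. All the claims follow for large $M$.
\end{proof}

\subsection{The nonlinearity}
For $j=1,\dots,M$ put $\tau_j=-20j/\Lambda$ and
\[
I_j^1=\tau_j+\Lambda^{-1}[-1,1],\qquad I_j^2=\tau_j+\Lambda^{-1}[-2,2],\qquad T_j=\tau_j+\Lambda^{-1}[2,4].
\]
These intervals lie in $(-1,0)$. Fix smooth functions $\chi,\Theta,\zeta:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi=1$ on $[-\frac12,\frac12]$ and $\chi$ is supported in $(-1,1)$;
\item $\Theta=0$ on $(-\infty,2.2]$ and $\Theta=1$ on $[2.3,\infty)$;
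\item $\zeta=1$ on $(-\infty,60]$ and $\zeta=0$ on $[61,\infty)$.
\end{itemize}
Put $\beta_j(\tau)=2\chi(\Lambda(\tau-\tau_j)/2)$ and $\beta=\sum_j\beta_j$. Thus $\beta_j=2$ on $I_j^1$ and $\beta_j=0$ outside $I_j^2$.

Define $W_3$, supported in $[e^{-1},1]$, by
\[
W_3(e^\tau)=\varepsilon\big(\beta''(\tau)-\Lambda^2\beta(\tau)\big).
\]
Then $|W_3'|\le C\varepsilon\Lambda^3=C/\Lambda$. Let $W_1$ and $W_2$ be the functions
\[
s-W_3(s)\qquad\text{and}\qquad\Lambda^2\big(s-\varepsilon\Theta(s/\varepsilon)\big),
\]
respectively, multiplied by a fixed cutoff that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. The three terms of $W(s)=\sum_{i=1}^3W_i(s-c_i)$ have disjoint supports in $[16,54]$. Set
\[
\Phi(s)=\pi^{-3}\int_{\R^3}W'''(s-|z|^2)\,dz .
\]
Then $\Phi=0$ on $(-\infty,16]$, and
\begin{equation}\label{abel}
\int_{\R^3}\Phi(s-|z|^2)\,dz=\pi^{-3}\int_{\R^6}W'''(s-|z|^2)\,dz=\frac12\int_0^\infty W'''(s-r)r^2dr=W(s).
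\end{equation}
Finally, put
\[
b_j=e^{\tau_j+3/\Lambda}\in[e^{-1},1],\qquad k_j=\frac{\omega_j}{\nu b_j}\in\Big[\frac M\nu,\frac{30M}\nu\Big],\qquad\chi_j(s)=\chi\Big(\frac{s-b_j}\eta\Big).
\]

The block is $f_n=f_n^{\rm s}+f_n^{\rm r}$, a steering part plus a recording part. Both are odd and vanish on $[0,1]$, and for $s\ge0$
\begin{equation}\label{block}
\begin{aligned}
f_n^{\rm s}(1+as)&=-\tfrac12\|v_1\|^2\nu^2a^{-1/2}\zeta(s)\Phi(s),\\
f_n^{\rm r}(1+as)&=\mu\sum_{l=1}^M\chi_l(s-10)\cos\big(k_l(s-10)\big).
\end{aligned}
\end{equation}
So $f_n$ is supported in $1+10a\le|s|\le1+61a$. Since $\|W\|_{C^r}\le C_r\Lambda^{4r+2}$,
\[
\|f_n^{\rm s}\|_{C^r}\le C_r\nu^2a^{-r-1}\Lambda^{4r+14},\qquad\|f_n^{\rm r}\|_{C^r}\le C_rM\mu\nu^{-2r}.
\]
In particular $\|f_n\|_{C^r}\le\nu$ for $r\le n/4$.

Choose $M_n\ge M_*(n)$ successively, so large that
\begin{equation}\label{choice}
61a_n<a_{n-1},\qquad\nu_n\le\tfrac12\mu_{n-1}^2,\qquad\Psi\big(M_n^{-2n^3}\big)\le M_n/n,
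\end{equation}
with $a_{n_0-1}=\mu_{n_0-1}=1$. The series in \eqref{gh} then converges in every $C^r$. This defines $g$ and $h$, without reference to $\J$.

On the interval $|s|\le1+61a_n$ we have $f=f_n^{\rm s}+f_n^{\rm r}+f_{>n}$, where $f_{>n}=\sum_{n'>n}f_{n'}$ and
\begin{equation}\label{fn}
\|f_n^{\rm s}\|_{C^{14}}\le\nu^2a^{-C},\qquad\|f_n^{\rm r}\|_{C^{14}}\le\nu^3,\qquad\|f_{>n}\|_{C^{14}}\le\mu^2 .
\end{equation}
No other estimate on the remaining blocks is used below, so $M_*(n)$ does not depend on them.

\subsection{A family of complete trajectories}
Fix $\J$ as in Theorem \ref{thC}. We use only that it is continuous and that
\begin{equation}\label{Jsmall}
0\le\J(s)\le C_\J\sqrt s\qquad(0\le s\le1).
\end{equation}
We look for solutions of the form $u(t)=U(X(\tau),y(\tau))$, where $\tau=\nu t\le0$ and
\[
U(X,y)=\phi+a(X_*+X)\cdot\vv+ay,\qquad X\in\R^2,\quad y\in Y .
\]
Since $f$ is odd, $f(U)\in\mathcal L$. With $'=d/d\tau$, equation \eqref{eq} becomes
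\begin{equation}\label{sys}
X''+\Gamma X'=\mathcal F(X,y),\qquad\nu^2(y''+\Gamma y')+Ly=\mathcal G(X,y),
\end{equation}
where
\[
\Gamma=\frac1\nu\J\big(a^2\nu^2\|X'\cdot\vv+y'\|^2\big),\qquad\mathcal F=-\frac{\langle f(U),\vv\rangle}{a\nu^2\|v_1\|^2},\qquad\mathcal G=-\frac1aQf(U).
\]

\begin{lemma}\label{forces}
For $|X|\le2$ and $\|y\|_Y\le\nu$,
\begin{gather*}
\mathcal F(X,y)=\sum_{i=1}^3\theta_iW_i(\theta_i\cdot X)+R(X,y),\qquad|R|+|D_XR|\le M^Ca^{1/2},\quad\|D_yR\|\le M^C,\\
\|\mathcal G\|_Y+\|D\mathcal G\|_{\R^2\times Y\to Y}\le\nu^2a^{-C}.
\end{gather*}
\end{lemma}
\begin{proof}
Since $|U-\phi|\le Ca$, the inequality $|U|>1$ can hold only within $C\sqrt a$ of the points $\pm p_i$. For bounded $z$ we have $U(p_i+\sqrt a\,z)=1+aV_i(z)$, where
\begin{equation}\label{Vi}
V_i(z)=\big((X_*+X)\cdot\vv+y\big)(p_i+\sqrt a\,z)-|z|^2=c_i+\theta_i\cdot X-|z|^2+O(\sqrt a)
\end{equation}
in $C^{10}$. Thus $V_i\le54-|z|^2$ and $V_0<16$. It follows that $f(U)$ is supported in the balls $\pm\Omega_i$, that \eqref{fn} applies, and that $f_n^{\rm s}(U)=0$ on $\pm\Omega_0$.

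By symmetry, the contribution of $f_n^{\rm s}$ to $\mathcal F$ is
\[
\sum_{i=1}^3\int_{|z|<8}\Phi(V_i(z))\,\vv(p_i+\sqrt a\,z)\,dz .
\]
If we replace $\vv(p_i+\sqrt a\,z)$ by $\theta_i$ everywhere and $y$ by $0$, this becomes $\sum_i\theta_iW_i(\theta_i\cdot X)$ by \eqref{abel}. The error has the stated bounds because $\|\Phi\|_{C^2[0,61]}\le M^C$. By \eqref{fn}, the rest of $f$ contributes $O(\nu/a)$ to $\mathcal F$ and to its first derivatives.

Finally, $U$ is bounded in the algebra $H^{12}$. So \eqref{fn} bounds $f(U)$ and $f'(U)$ in $H^{12}$ by $\nu^2a^{-C}$. Both have compact support in $\Omega$, so the boundary conditions defining $\HH^{12}$ hold. This gives the bounds on $\mathcal G$.
\end{proof}

The next proposition gives one trajectory for each set of choices. Coding orbits by well-separated on/off events is in the spirit of the anti-integrable limit \cite{aa}.

\begin{proposition}\label{traj}
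Let $n$ be large, depending on $C_\J$. For each $\sigma\subset\{1,\dots,M\}$, system \eqref{sys} has a solution on $(-\infty,0]$ with $0\le\Gamma\le a^{1/2}e^{\tau/2}$ and
\begin{gather}
|X_1-e^\tau|\le\varepsilon,\qquad|X_2|\le4\varepsilon,\qquad|X'|\le2e^{\tau/2},\label{Ka}\\
\|y\|_Y\le\nu^{7/4},\qquad\|y'\|_Y\le\nu^{3/4}e^{\tau/2}.\label{Kb}
\end{gather}
It satisfies $y-L^{-1}\mathcal G\to0$ as $\tau\to-\infty$, and
\begin{gather}
X_1'=e^\tau+O(\varepsilon),\qquad X_2'=O(\eta),\qquad X''=(e^\tau,0)+O(\Lambda^{-2}),\label{der}\\
-X_2'\ge2.1\,\eta\ \text{ on }T_j\text{ if }j\in\sigma,\qquad|X_2'|\le\eta/20\ \text{ on }T_j\text{ if }j\notin\sigma .\label{bit}
\end{gather}
\end{proposition}
\begin{proof}
\textbf{Step 1. The fixed point problem.} Give $C^1((-\infty,0];\R^2\times(\HH^2\cap Q\mathcal L))$ the topology of $C^1$ convergence on compact intervals. Let $\mathscr M_\sigma$ be the set of pairs $(X,y)$ in this space that satisfy \eqref{Ka}, \eqref{Kb} and
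\begin{equation}\label{Kc}
X_2\ge2.3\,\varepsilon\ \text{ on }\bigcup_{j\in\sigma}I_j^1,\qquad X_2\le2.2\,\varepsilon\ \text{ outside }\bigcup_{j\in\sigma}I_j^2 .
\end{equation}
This set is closed and convex. It contains $X=\big(e^\tau,\varepsilon\beta+\frac\varepsilon5\sum_{j\in\sigma}\beta_j\big)$, $y=0$. On $\mathscr M_\sigma$, \eqref{Jsmall} gives $\Gamma\le CC_\J ae^{\tau/2}\le a^{1/2}e^{\tau/2}$. This is the only point where the size of $n$ depends on $\J$.

Write $\varsigma(\tau)=\Theta(X_2(\tau)/\varepsilon)$. By Lemma \ref{forces}, the first equation of \eqref{sys} is
\begin{equation}\label{Xeq}
X_1''-X_1=r_1,\qquad X_2''-\Lambda^2X_2=\varepsilon(\beta''-\Lambda^2\beta)-\varepsilon\Lambda^2\varsigma+r_2,
\end{equation}
where
\[
r=R(X,y)-\Gamma X'+\big(W_3(X_1+X_2)-W_3(X_1),\ W_3(X_1+X_2)-W_3(e^\tau)\big).
\]
For $\ell\ge1$ let $\mathsf K_\ell\varphi(\tau)=\frac\ell2\int_{-\infty}^0e^{-\ell|\tau-s|}\varphi(s)\,ds$, so that $(\mathsf K_\ell\varphi)''-\ell^2\mathsf K_\ell\varphi=-\ell^2\varphi$. Put $\mathsf B=\nu^{-1}L^{1/2}$ on $Q\mathcal L$, and write $\mathcal G(\tau)=\mathcal G(X(\tau),y(\tau))$. Define a map $(X,y)\mapsto(\tilde X,\tilde y)$ by
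\begin{align*}
\tilde X_1&=e^\tau-\mathsf K_1r_1,\qquad\tilde X_2=\varepsilon\beta+\varepsilon\mathsf K_\Lambda\varsigma-\Lambda^{-2}\mathsf K_\Lambda r_2,\\
\tilde y(\tau)&=L^{-1}\mathcal G(\tau)-\int_{-\infty}^\tau\Big[\cos\big((\tau-s)\mathsf B\big)L^{-1}\mathcal G'(s)+\mathsf B^{-1}\sin\big((\tau-s)\mathsf B\big)\Gamma(s)y'(s)\Big]ds .
\end{align*}
Differentiation gives
\[
\tilde y'(\tau)=\int_{-\infty}^\tau\Big[\mathsf B\sin\big((\tau-s)\mathsf B\big)L^{-1}\mathcal G'(s)-\cos\big((\tau-s)\mathsf B\big)\Gamma(s)y'(s)\Big]ds
\]
and $\nu^2\tilde y''+L\tilde y=\mathcal G-\nu^2\Gamma y'$. Hence fixed points solve \eqref{sys}.

\textbf{Step 2. The set $\mathscr M_\sigma$ is invariant.} Lemma \ref{forces} gives $\|\mathcal G'(\tau)\|_Y\le\nu^2a^{-C}e^{\tau/2}$. Therefore
\[
\|\tilde y\|_Y\le C\big(\nu^2a^{-C}+a^{1/2}\nu^{7/4}\big),\qquad\|\tilde y'\|_Y\le C\big(\nu a^{-C}+a^{1/2}\nu^{3/4}\big)e^{\tau/2},
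\]
and $\tilde y$ satisfies \eqref{Kb}. Also $\tilde y-L^{-1}\mathcal G\to0$ at $-\infty$.

The last term of $r$ is $O(\varepsilon/\Lambda)$ and vanishes for $\tau\le-2$. Moreover $|\frac d{d\tau}R|\le M^Ca^{1/2}e^{\tau/2}$. So $r$ has a limit at $-\infty$, and
\[
|r(-\infty)|+e^{-\tau/2}|r(\tau)-r(-\infty)|\le C\varepsilon/\Lambda .
\]
We have $\mathsf K_\ell1=1-\frac12e^{\ell\tau}$, $\mathsf K_\ell e^{\tau/2}\le\frac43e^{\tau/2}$ and $|(\mathsf K_\ell\varphi)'|\le\ell\,\mathsf K_\ell|\varphi|$. Since $\varsigma$ is supported in $[-1,0]$, it follows that
\begin{equation}\label{Kr}
|\mathsf K_\ell r|\le\frac{C\varepsilon}\Lambda,\qquad|(\mathsf K_\ell r)'|\le\frac{C\ell\varepsilon}\Lambda e^{\tau/2},\qquad0\le\mathsf K_\Lambda\varsigma\le1,\qquad|(\mathsf K_\Lambda\varsigma)'|\le C\Lambda e^{\tau/2}.
\end{equation}
So $\tilde X$ satisfies \eqref{Ka}, and $\tilde X_2/\varepsilon=\beta+\mathsf K_\Lambda\varsigma+o(1)$.

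By \eqref{Kc}, $\varsigma=1$ on $I_j^1$ for $j\in\sigma$, and $\varsigma=0$ outside $\bigcup_{j\in\sigma}I_j^2$. Distinct intervals $I_j^2$ are at least $16/\Lambda$ apart. Hence
\[
\beta+\mathsf K_\Lambda\varsigma\ \begin{cases}
\ge2+\frac12(1-e^{-2})>2.4&\text{on }I_j^1,\ j\in\sigma,\\
\le2+e^{-16}&\text{on }I_j^2,\ j\notin\sigma,\\
\le1&\text{outside all }I_j^2 .
\end{cases}
\]
Thus $\tilde X$ satisfies \eqref{Kc}.

\textbf{Step 3. The solution.} On the image of the map, $\tilde X''$ is bounded and $\tilde y''$ is bounded in $\HH^{10}$. The image is therefore precompact, by the Arzel\`a--Ascoli theorem. If a sequence converges in $\mathscr M_\sigma$, dominated convergence shows that its images converge for each $\tau$, in $\R^2\times L^2$, to the image of the limit. With precompactness, this gives continuity. The Schauder--Tychonoff theorem now yields a fixed point.

The estimates \eqref{der} follow from \eqref{Xeq} and \eqref{Kr}. On $T_j$ we have $\beta=0$, so
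\[
-\frac{X_2'(\tau)}{\varepsilon\Lambda}=\frac\Lambda2\int\operatorname{sgn}(\tau-s)e^{-\Lambda|\tau-s|}\varsigma(s)\,ds+o(1).
\]
The intervals $I_l^2$ with $l\ne j$ contribute at most $e^{-14}$ in total absolute value. The interval $I_j^2$ contributes $0$ if $j\notin\sigma$, and at least $e^{-4}\sinh1>0.0215$ if $j\in\sigma$. Since $\varepsilon\Lambda=100\eta$, this proves \eqref{bit}.
\end{proof}

The corresponding function $u^\sigma$ is a classical solution of \eqref{eq} for $t\le0$, bounded in $\E$. Continued by $S(t)$, it is a bounded complete trajectory. By Theorem \ref{thA},
\[
\xi^\sigma:=\xi_{u^\sigma}(0)\in\A .
\]

\subsection{Separation of the trajectories}
\begin{proposition}\label{sep}
If $\sigma\ne\tilde\sigma$, then $\|\xi^\sigma-\xi^{\tilde\sigma}\|_\E>2\mu^2$.
\end{proposition}
\begin{proof}
Fix $\sigma$ and $j$. Consider the complex amplitude of the $j$-th mode,
\[
Z_j(\tau)=\langle\partial_tu^\sigma,\psi_j\rangle+\ii\omega_j\langle u^\sigma-\phi,\psi_j\rangle=a\nu\langle y',\psi_j\rangle+\ii a\omega_j\langle y,\psi_j\rangle .
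\]
We show that $|Z_j(0)|$ determines whether $j\in\sigma$.

\textbf{Step 1. Only the recording part matters.} Split $\langle f(U),\psi_j\rangle=F+F_1$, where
\[
F=2\int_{\Omega_0}f_n^{\rm r}(U)\psi_j\,dx .
\]
The remainder $F_1$ comes from $f_{>n}$ and from the balls $\pm\Omega_i$, $i=1,2,3$. By \eqref{fn} and Lemma \ref{modes}, $|F_1|+e^{-\tau/2}|F_1'|\le C\mu^2$. For $\tau\le-2$ we have $V_0-10\le e^{-2}+o(1)<b_l-\eta$ for all $l$, so $F=0$ there.

By \eqref{sys}, the function $\hat Z=Z_j+\ii F_1/\omega_j$ satisfies
\[
\hat Z'=\frac{\ii\omega_j}\nu\hat Z-\frac F\nu+\frac{\ii F_1'}{\omega_j}-\Gamma\operatorname{Re}Z_j .
\]
It tends to $0$ at $-\infty$, because $y'\to0$ and $y-L^{-1}\mathcal G\to0$. Therefore
\begin{equation}\label{Z}
|Z_j(\tau)|=\frac{|\Xi(\tau)|}\nu+O\Big(\mu^2+a^{1/2}\sup|Z_j|\Big),\qquad\Xi(\tau):=\int_{-\infty}^\tau e^{-\ii\omega_js/\nu}F(s)\,ds .
\end{equation}

\textbf{Step 2. Integration in space.} By \eqref{block},
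\[
F=2\mu a^{3/2}\sum_{l=1}^M\operatorname{Re}\int_{|z|<8}e^{\ii k_l(V_0-10)}\chi_l(V_0-10)\,\psi_j(p_0+\sqrt a\,z)\,dz .
\]
By \eqref{Vi}, Lemma \ref{sp} applies. The amplitudes have compact support and $C^6$ norm at most $M^C$.

Let $\bar V$ be $V_0$ with $y$ replaced by $0$, let $z_*$ be its maximum point, and put
\[
m(\tau)=\bar V(z_*)-10,\qquad\alpha(\tau)=\frac{2(2\pi)^{3/2}\,\psi_j(p_0+\sqrt a\,z_*)}{|\det D^2\bar V(z_*)|^{1/2}} .
\]
Passing from $V_0$ to $\bar V$ changes the critical point, the critical value and the Hessian by $O(\nu^{7/4})$. Since $k_l\nu^{7/4}\le30M\nu^{3/4}$, we obtain on $[-2,0]$
\begin{equation}\label{F}
F=\mu a^{3/2}\sum_{l=1}^Mk_l^{-3/2}\Big[\alpha\,\chi_l(m)\cos\Big(k_lm-\frac{3\pi}4\Big)+O\big(M^C\nu^{3/4}\big)\Big].
\end{equation}

For $y=0$, the expansion \eqref{Vi} holds with any fixed number of derivatives in $(X,z)$. The implicit function theorem then gives
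\[
m=X_1-X_2+O(\sqrt a)\ \text{ in }C^2[-2,0],\qquad\alpha=\alpha_j\big(1+O(M^Ca^{1/2})\big)\ \text{ in }C^1[-2,0],
\]
where $\alpha_j=2\pi^{3/2}\psi_j(p_0)$. By \eqref{Ka} and \eqref{der}, $m=e^\tau+O(\varepsilon)$ is increasing on $[-2,0]$. As $\eta=o(1/\Lambda)$, the set $\{|m-b_l|\le\eta\}$ is an interval contained in $T_l$. It contains the support of $\chi_l(m)$. On this interval, \eqref{der} and \eqref{bit} give
\begin{equation}\label{m}
m'=b_l+O(\eta),\qquad m''=b_l+O(\Lambda^{-1}),\qquad
\begin{cases}m'-m\ge2\eta,&l\in\sigma,\\|m'-m|\le\eta/10,&l\notin\sigma .\end{cases}
\end{equation}
Here we used $m'-m=-X_2'+O(\varepsilon)$ and $\varepsilon=o(\eta)$.

\textbf{Step 3. Integration in time.} Put $\mathfrak a_j=\mu a^{3/2}k_j^{-2}|\alpha_j|$, a number independent of $\sigma$. The error term in \eqref{F} contributes $O(M^C\nu^{1/4})\,\mathfrak a_j=o(\mathfrak a_j)$ to $\Xi$. The main terms give integrals of $\alpha\chi_l(m)e^{\ii\vartheta}$ with
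\[
\vartheta=\pm k_lm-\frac{\omega_j\tau}\nu,\qquad\vartheta'=k_l\Big(\pm m'-b_l\frac{\omega_j}{\omega_l}\Big).
\]
The amplitude $\alpha\chi_l(m)$ has supremum and total variation $O(|\alpha_j|)$. On $\{|m-b_l|\le\eta\}$ the function $\vartheta'$ is monotone. By \eqref{m}, $|\vartheta'|\ge k_l\eta$ there in each of the following cases:
\begin{itemize}
\item the sign is negative;
\item the sign is positive and $l\ne j$, because $|\omega_j/\omega_l-1|\ge1/(10M)$ and $\eta=o(1/M)$;
\item the sign is positive and $l=j\in\sigma$, because $m'\ge m+2\eta\ge b_j+\eta$.
\end{itemize}
By Lemma \ref{vdc}, these terms together contribute $O(M^C\nu^{1/2})\,\mathfrak a_j$ to $\Xi(\tau)$, uniformly in $\tau$. In particular,
\begin{equation}\label{on}
\sup|\Xi|=o(\mathfrak a_j)\qquad\text{if }j\in\sigma .
\end{equation}

If $j\notin\sigma$, one term remains, with $\vartheta'=k_j(m'-b_j)$. Its phase has $\vartheta''=k_j(b_j+O(\Lambda^{-1}))$, so Lemma \ref{vdc} gives $\sup|\Xi|\le C\mathfrak a_j$. By \eqref{m}, $\vartheta'$ vanishes at a point $\tau_*$ with $|m(\tau_*)-b_j|\le\eta/10$.

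Write $\tau=\tau_*+k_j^{-1/2}s$. For $|s|\le\Lambda^{1/4}$ we have $\chi_j(m)=1$ and
\[
\vartheta=\vartheta(\tau_*)+\tfrac12b_js^2+O(\Lambda^{-1/2}).
\]
By Lemma \ref{vdc}, the region $|s|\ge\Lambda^{1/4}$ contributes $O(|\alpha_j|k_j^{-1/2}\Lambda^{-1/4})$ to the integral. The Fresnel integral now gives
\[
\Big|\int_{-2}^0\alpha\chi_j(m)e^{\ii\vartheta}d\tau\Big|=|\alpha_j|k_j^{-1/2}\big(\sqrt{2\pi/b_j}+o(1)\big).
\]
Including the factor $\frac12$ from the cosine, and using $b_j\le1$, we get
\begin{equation}\label{off}
|\Xi(0)|\ge\big(\sqrt{\pi/2}-o(1)\big)\mathfrak a_j,\qquad\sup|\Xi|\le C\mathfrak a_j\qquad\text{if }j\notin\sigma .
\end{equation}

\textbf{Step 4. Comparison.} We have $\mathfrak a_j/\nu\ge\mu a^{3/2}\nu M^{-C}$, so $\mu^2=o(\mathfrak a_j/\nu)$. Now \eqref{Z}, \eqref{on} and \eqref{off} yield
\[
|Z_j(0)|\le\frac{\mathfrak a_j}{2\nu}\quad(j\in\sigma),\qquad|Z_j(0)|\ge\frac{\mathfrak a_j}\nu\quad(j\notin\sigma).
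\]
Choose $j$ in exactly one of $\sigma,\tilde\sigma$. Since $A\psi_j=(\omega_j^2+\lambda)\psi_j$, the two values of $Z_j(0)$ differ by at most $\|\xi^\sigma-\xi^{\tilde\sigma}\|_\E$. This distance is therefore at least $\mathfrak a_j/(2\nu)>2\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\epsilon_n=\mu_n^2=M_n^{-2n^3}$. For all large $n$, Propositions \ref{traj} and \ref{sep} give $2^{M_n}$ points of $\A$ with mutual distances greater than $2\epsilon_n$. By \eqref{choice},
\[
\ln N(\A,\epsilon_n)\ge M_n\ln2\ge n\,\Psi(\epsilon_n)\ln2 .\qedhere
\]
\end{proof}

\section{Conclusion}
Theorems \ref{thA} and \ref{thC}, together with \cite[Theorem 5.9]{zlzm} for the case $\J(0)>0$, determine the role of non-degeneracy.

\begin{corollary}
Let $\J$ satisfy \textup{(J)}. Problem \eqref{eq} has a compact global attractor in $\E$ for every smooth bounded $\Omega$ and all $g,h$ satisfying \textup{(GH)}. This attractor has finite fractal dimension for all such $\Omega,g,h$ if and only if $\J(0)>0$.
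\end{corollary}

\begin{example}
Take the damping $\|\partial_tu\|^{r}\partial_tu$ with $r\ge2$, and $q=5$. The global attractor exists. For the data of Theorem \ref{thC} with $\Psi(\epsilon)=\ln(1/\epsilon)$, there is no exponential attractor in $\E$, because every compact attracting set contains $\A$.
\end{example}

\begin{remark}
Infinite dimension is caused by the degeneracy and not by critical growth: the trajectories $u^\sigma$ satisfy $|u^\sigma|<2$ for $t\le0$. Their construction needs only the continuity of $\J$ and \eqref{Jsmall}. Taking $q<5$, it shows that the sub-quintic attractors of \cite{yzt} can also have infinite fractal dimension, for every damping $\|\partial_tu\|^r\partial_tu$ with $r\ge1$.
\end{remark}

\begin{remark}
Three questions remain open for $\J(0)=0$. Is $\A$ always bounded in $\E^1$? Is its Hausdorff dimension finite for $h\notin\mathscr O$? Is its fractal dimension finite for $h\in\mathscr O$?
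\end{remark}

\end{document}
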